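\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{condition}{Condition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Strong unique continuation at an interface]
{Strong unique continuation at an interface for the conductivity
and Lam\'e equations}
\author{Claude}
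\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the conductivity equation and the isotropic Lam\'e system with
piecewise Lipschitz coefficients which jump across a $C^{1,\alpha}$
hypersurface, and ask whether a nonzero solution can vanish to infinite order
at a point of this interface.
First we prove a doubling inequality which excludes this. It holds for the
Lam\'e system with arbitrary jumps, and for the conductivity equation whenever
the two conductivities induce conformal metrics on the tangent plane at the
point. Second, for every pair of matrices violating this condition, we construct
a real, piecewise $C^\infty$ conductivity with these one-sided values and a
nonzero solution which vanishes to infinite order. Thus the conformality
condition is necessary and sufficient, and in dimension at least three an
arbitrarily small jump can destroy strong unique continuation.
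\end{abstract}

\maketitle

\section{Introduction and main results}

Let $n\ge 2$, $0<\alpha<1$ and $M\ge 1$ be fixed. We write $x=(x',x_n)\in\R^n$,
denote by $B(x,r)$ the open ball with center $x$ and radius $r$, and set
$B_r=B(0,r)$ and $\Vert\cdot\Vert_D=\Vert\cdot\Vert_{L^2(D)}$.
Let $\gamma\in C^1(\R^{n-1})$ satisfy
$$
\gamma(0)=0,\quad \nabla\gamma(0)=0,\quad
|\nabla\gamma(x')-\nabla\gamma(\wt x')|\le M|x'-\wt x'|^\alpha .
$$
The interface $\Sigma=\{x\in B_1;\ x_n=\gamma(x')\}$ separates the sets
$\Omega_\pm=\{x\in B_1;\ \pm(x_n-\gamma(x'))>0\}$. A coefficient $f$ is called
piecewise Lipschitz if $f=f_\pm$ in $\Omega_\pm$, where
$\Vert f_\pm\Vert_{W^{1,\infty}(B_1)}\le M$.

In $B_1$ we consider the conductivity equation
\begin{equation}\label{cond}
\dv(A\nabla u)=F
\end{equation}
for a real-valued function $u$, and the Lam\'e system
\begin{equation}\label{lame}
\dv\sigma(u)=F,\qquad
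\sigma(u)=\mu(\nabla u+(\nabla u)^T)+\lambda(\dv u)I,
\end{equation}
for an $\R^n$-valued function $u$. The coefficients $A,\lambda,\mu$ are real and
piecewise Lipschitz, and
\begin{equation}\label{ell}
A_\pm=A_\pm^T\ge M^{-1}I,\qquad \mu_\pm\ge M^{-1},\qquad
n\lambda_\pm+2\mu_\pm\ge M^{-1}\qquad\mbox{in } B_1.
\end{equation}
By a solution we mean $u\in H^1(B_1)$ which satisfies the equation in the sense
of distributions in $B_1$, with some $F$ such that
$$
|F|\le M(|u|+|\nabla u|).
$$
This formulation contains the continuity of $u$ and of the normal flux or
traction across $\Sigma$. It describes two perfectly bonded materials, as in a
composite or a layered medium.

We say that $u$ vanishes to infinite order at $0$ if $\Vert u\Vert_{B_r}=O(r^k)$
for every $k$ as $r\to0$. Strong unique continuation means that only the zero
solution does so. This paper has two aims:
\begin{enumerate}
\item to determine exactly for which jumps (\ref{cond}) has strong unique
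continuation at a point of the interface;
\item to prove this property, with a doubling inequality, for (\ref{lame}) with
arbitrary jumps.
\end{enumerate}

Without a jump the answer is known. For (\ref{cond}) we refer to Aronszajn,
Krzywicki and Szarski \cite{AKS} and Garofalo and Lin \cite{GL}, and for
(\ref{lame}) to Alessandrini and Morassi \cite{AM}, Lin, Nakamura, Uhlmann and
Wang \cite{LNUW} and Koch, Lin and Wang \cite{KLW}. In the plane,
$\dv(A\nabla u)=0$ has the property even for measurable $A$ (Alessandrini and
Magnanini \cite{AMa}).

Carleman estimates for (\ref{cond}) across an interface were proved by
Le Rousseau and Robbiano \cite{LR} for scalar jumps, and by Le Rousseau and
Lerner \cite{LL} and Di Cristo, Francini, Lin, Vessella and Wang \cite{DFLVW}
for matrix jumps. They give propagation of smallness (Francini, Lin, Vessella and
Wang \cite{FLVW}, C\^arstea and Wang \cite{CW}), but no bound for the order of
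vanishing at a point of $\Sigma$. The closest earlier work is Dai, Francini and
Vessella \cite{DFV}, where a doubling inequality at the interface is derived from
a Carleman estimate with a singular weight; to our knowledge it concerns a jump
in a scalar conductivity. We know of no earlier result, positive or negative, for
a general matrix jump when $n\ge3$, and of none for the system (\ref{lame}) at an
interface.

There are two obstacles.
\begin{itemize}
\item The gradient of the usual weight $|x|^{-\tau}$ is asymptotically tangent to
$\Sigma$, while the estimates of \cite{LR,LL,DFLVW} use transversal weights.
\item The system (\ref{lame}) is diagonalized by the divergence and the rotation
of $u$, but these quantities satisfy no separate transmission conditions.
\end{itemize}
Imanuvilov and Yamamoto \cite{IY} met the second obstacle for the system of
viscoelasticity at a clamped boundary. They read the equation itself as a set of
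boundary relations between the divergence and the rotation, chose a weight which
increases into the body, and analyzed the resulting boundary matrix. We carry
this idea over to an interface. For the frozen static problem the relations
reduce to an invertible constant matrix, and we use weights which are close to
$|x|^{-\tau}$ but increase into both materials. A blow-up argument takes the place
of the pseudodifferential calculus of \cite{IY}.

To state the results, we associate with a positive definite matrix its Schur
complement:
$$
A=\begin{pmatrix}A'&t\\ t^T&A_{nn}\end{pmatrix},\qquad
S(A)=A'-\frac{tt^T}{A_{nn}} .
$$

\begin{condition}\label{C}
The matrices $S(A_+(0))$ and $S(A_-(0))$ are proportional.
\end{condition}

Since $S(A)^{-1}$ is the upper left block of $A^{-1}$, this says that the metrics
$A_+^{-1}$ and $A_-^{-1}$ are conformal on the tangent plane to $\Sigma$ at $0$. In
this form the condition makes sense at each point of $\Sigma$. It holds if $n=2$,
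and also if $A_+(0)$ is a multiple of $A_-(0)$.

Our first main result is a doubling inequality.

\begin{theorem}\label{T1}
Let $u$ be a solution of (\ref{lame}), or a solution of (\ref{cond}) with
Condition \ref{C} satisfied. For every $\ep>0$ there exist $r_0\in(0,\frac12)$ and
$C>0$, depending only on $n,\alpha,M,\ep$, with the following property. If
\begin{equation}\label{hyp}
\Vert u\Vert_{B_1}\le e^N\Vert u\Vert_{B_{r_0}}
\end{equation}
for some $N\ge1$, then
\begin{equation}\label{doub}
\Vert u\Vert_{B_{2r}}\le \exp(CN^{1+\ep})\Vert u\Vert_{B_r}
\quad\mbox{for all } 0<r\le r_0 .
\end{equation}
Moreover, if $u$ vanishes to infinite order at $0$, then $u=0$ in $B_1$.
\end{theorem}

We prove Theorem \ref{T1} in Sections \ref{S2}--\ref{S5}. The constants come from
a compactness argument and are not explicit, and we do not know whether $\ep=0$
is allowed.

Our second main result shows that Condition \ref{C} cannot be weakened.

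\begin{theorem}\label{T2}
Let $n\ge3$, $\gamma=0$, and let $A^0_\pm$ be constant symmetric positive definite
matrices such that $S(A^0_+)$ and $S(A^0_-)$ are not proportional. Then there exist
real symmetric positive definite $A_\pm\in C^\infty(\overline{B_1})$, with
$A_\pm-A_\pm^0$ vanishing to infinite order at $0$, and a real continuous function
$u\not\equiv0$, smooth on $\overline{\Omega_+}$ and on $\overline{\Omega_-}$, such that
$$
\dv(A\nabla u)=0,\qquad |u(x)|+|\nabla u(x)|\le C\exp(-c|x|^{-\kappa})
\qquad\mbox{in } B_1
$$
with some positive constants $C,c,\kappa$.
\end{theorem}

Hence strong unique continuation at $0$ holds for all piecewise Lipschitz
conductivities with prescribed values $A_\pm(0)$ if and only if Condition \ref{C}
holds. For example, Theorem \ref{T2} applies to $A_+^0=I$ and $A_-^0=\diag(1+t,1,1)$
for every $t>0$. Its proof is in Section \ref{S6}.

Next we give a lower bound for the energy on measurable sets. Bounds of this kind
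are the main tool for estimating the size of an arbitrary measurable inclusion
from one boundary measurement (Alessandrini, Rosset and Seo \cite{ARS}), which is
the motivation of \cite{DFV}. We set $\Lambda(u)=|\nabla u|$ for (\ref{cond}) and
$\Lambda(u)=|\nabla u+(\nabla u)^T|$ for (\ref{lame}).

\begin{corollary}\label{Cor}
Let $F=0$. Let $u$ be a solution of (\ref{lame}), or a solution of (\ref{cond})
with Condition \ref{C} satisfied at every point of $\Sigma$. If
$\Vert\Lambda(u)\Vert_{B_1}\le N\Vert\Lambda(u)\Vert_{B_{1/4}}$, then
$$
\Vert\Lambda(u)\Vert_E\ge c|E|^p\Vert\Lambda(u)\Vert_{B_1}
$$
for all measurable $E\subset B_{1/2}$, where $c,p>0$ depend only on $n,\alpha,M,N$.
\end{corollary}

The corollary is proved in Section \ref{S7}. By Theorem \ref{T2} it is false
without Condition \ref{C}.

Several other ideas below come from earlier work. Reflection across a plane in
elasticity goes back to Duffin \cite{D} and, for two materials, to image formulas
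such as those of Aderogba \cite{Ad}; Alessandrini, Rosset and Vessella \cite{ARV}
combined reflection with Carleman estimates for plates. Moving the center of the
weight into the body is modeled on Kukavica and Nystr\"om \cite{KN}. Section
\ref{S5} uses the subtraction of Taylor polynomials, as in Sawyer \cite{Sa}, and an
iteration in the manner of Simon \cite{Si}. For the use of power weights together
with convexified weights, see H\"ormander \cite{H}. In Section \ref{S6} the branch
cut of each of two flat solutions is hidden where the other one dominates. We
learned this mechanism from the counterexamples of Alinhac \cite{Al} for operators
with non-conjugate complex characteristics.

\section{Proof of Theorem \ref{T1}}\label{S2}

The proof occupies Sections \ref{S2}--\ref{S5}, and the Carleman estimates which it
needs are proved in Section \ref{App}. By $C,c$ we denote positive constants which
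depend only on $n,\alpha,M$ and on parameters already fixed.

We begin with a change of variables. Let $A$ be a constant positive definite matrix,
$s>0$, and let $U$ be a matrix of size $n-1$ with $|\det U|=1$. The linear map
$Tx=(U(x'-x_nt/A_{nn}),\,sx_n)$ transforms the conductivity $A$ into
\begin{equation}\label{normal}
\frac{TAT^T}{|\det T|}=\diag\bigl(s^{-1}US(A)U^T,\ sA_{nn}\bigr).
\end{equation}
It preserves both half-spaces, and its restriction to $\{x_n=0\}$ depends only on $U$.
Under Condition \ref{C} we can thus choose one matrix $U$ and two numbers $s_\pm$ so
that the maps $T_\pm$ transform $A_\pm(0)$ into scalar matrices $\mu_\pm^0I$. For
(\ref{lame}) we take $T_\pm=I$, $\mu_\pm^0=\mu_\pm(0)$ and $\lambda_\pm^0=\lambda_\pm(0)$.
In both cases we set
$$
y=\Theta(x)=T_\pm(x',x_n-\gamma(x'))\quad\mbox{for } x\in\overline{\Omega_\pm},
\qquad v=u\circ\Theta^{-1}.
$$
The map $\Theta$ is bi-Lipschitz, with a constant $C_0$, and $\Theta(0)=0$.
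For $\pm y_n>0$ let $\CC^0\nabla v$ denote $\mu^0_\pm\nabla v$ in the case
(\ref{cond}), and the stress with the moduli $\lambda^0_\pm,\mu^0_\pm$ in the case
(\ref{lame}). Then, in a ball $B_{r_*}$ with $r_*=r_*(n,\alpha,M)$,
\begin{equation}\label{flat}
\dv(\CC\nabla v)=\wt F,\qquad |\CC(y)-\CC^0(y)|\le C|y|^\alpha,\qquad
|\wt F|\le C(|v|+|\nabla v|).
\end{equation}
By (\ref{ell}) and the first Korn inequality, $\CC^0$ is coercive on $H^1_0$, and so is
$\CC$ if $r_*$ is small. Testing (\ref{flat}) with $\chi^2v$, where $\chi$ is a cut-off
function, we obtain the Caccioppoli inequality
\begin{equation}\label{cacc}
s\Vert\nabla v\Vert_{B(y,s)}\le C\Vert v\Vert_{B(y,2s)}
\quad\mbox{if } B(y,2s)\subset B_{r_*}.
\end{equation}

We call $V\in H^1_{loc}$ a {\it model solution} if $\dv(\CC^0\nabla V)=0$. Its tangential
derivatives are model solutions again, and its normal derivatives are recovered from
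the equation. Therefore $V$ is smooth up to $\{y_n=0\}$ from each side, and for each
ball $B(y,s)$ in its domain and each multi-index $\nu$ we have the standard estimate
\begin{equation}\label{reg}
|\pa^\nu V(y)|\le C_\nu s^{-\frac n2-|\nu|}\Vert V\Vert_{B(y,s)}
\end{equation}
(cf. Li and Nirenberg \cite[Proposition 1.6]{LN}). Here and in the next proof,
derivatives are taken on each side separately.

\begin{proposition}\label{model}
{\rm (i)} Let $V$ be a model solution in $\R^n$. If
$\Vert V\Vert_{B(y,1)}\le Ce^{-b'\cdot y'-c|y_n|}$ for all $y$, with some
$b'\in\R^{n-1}$ and $C,c>0$, then $V=0$.

{\rm (ii)} Let $V\in L^2(B_1)$ be a model solution in $B_1$. Then $V=\sum_{l\ge0}V_l$ in
$H^1_{loc}(B_1)$, where $V_l$ is a model solution in $\R^n$ which is a homogeneous
polynomial of degree $l$ in each half-space, and
\begin{equation}\label{taylor}
|V_l(y)|+|y||\nabla V_l(y)|\le C(1+l)^C|y|^l\Vert V\Vert_{B_1}.
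\end{equation}
\end{proposition}

{\bf Proof.} Both statements follow from one algebraic argument.
Let $\JJ\subset\FF$ be vector spaces of smooth functions on $\{y_n\ge0\}$, or on
$B_1\cap\{y_n\ge0\}$, both invariant under differentiation and under multiplication by
$y_n$. Assume that
\begin{itemize}
\item[(a)] every harmonic $w\in\FF$ with $w(y',0)=0$ belongs to $\JJ$;
\item[(b)] every $w\in\FF$ with $\pa_nw\in\JJ$ belongs to $\JJ$.
\end{itemize}
For a piecewise smooth $w$ we set $w^\pm(y)=w(y',\pm y_n)$ for $y_n\ge0$, with one-sided
limits at $y_n=0$, and $[w]=(w^+-w^-)(y',0)$. We claim that {\it if the components of
$V^\pm$ belong to $\FF$, then they belong to $\JJ$.}

Let $\equiv$ denote congruence modulo $\JJ$. If $w^\pm\in\FF$ are harmonic, then (a) and
(b) give
\begin{equation}\label{rule}
[w]=0\ \Longrightarrow\ w^+\equiv w^-,\qquad
[\pa_nw]=0\ \Longrightarrow\ w^+\equiv-w^- .
\end{equation}
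We omit the superscript $0$ on the moduli. In the scalar case
$[V]=[\mu\pa_nV]=0$. Hence $V^+\equiv V^-$ and $\mu_+V^+\equiv-\mu_-V^-$, and the claim
follows.

For the Lam\'e system we write $V=(V^1,\dots,V^n)$ and set
\begin{equation}\label{aq}
a=\frac{\lambda+\mu}{2(\lambda+2\mu)}\in\Bigl(0,\frac12\Bigr),\qquad
q=\frac{\lambda+2\mu}{\mu}\dv V .
\end{equation}
On each side we have $\Delta V+2a\nabla q=0$ and $\dv V=(1-2a)q$. Therefore
$$
q,\qquad \omega_j=\pa_nV^j-\pa_jV^n\ \ (j<n),\qquad h=V^n+ay_nq,\qquad g=\pa_nh
$$
are harmonic on each side, and $\sigma_{nn}=\mu(2\pa_nV^n+(4a-1)q)$. At $y_n=\pm0$ we have
$\pa_nV^n=g-aq$ and $\pa_n^2V^n=\pa_ng-2a\pa_nq$. Using also $\dv\sigma=0$, we find at
$y_n=\pm0$
\begin{gather*}
\pa_ng=-\sum_{j<n}\pa_j^2V^n,\qquad (1-a)q-g=\sum_{j<n}\pa_jV^j,\\
\mu(2g-(1-2a)q)=\sigma_{nn},\qquad \mu\,\pa_n(2g-q)=-\sum_{j<n}\pa_j\sigma_{jn}.
\end{gather*}
The four right-hand sides have no jump, because $[V]=0$ and $[\sigma e_n]=0$. By
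(\ref{rule}), $g^+\equiv-g^-$ and
\begin{align*}
2g^+&\equiv(1-a_+)q^+-(1-a_-)q^-,\\
\mu_+(2g^+-(1-2a_+)q^+)&\equiv\mu_-(2g^--(1-2a_-)q^-),\\
\mu_+(2g^+-q^+)&\equiv-\mu_-(2g^--q^-).
\end{align*}
We take the sum and the difference of the last two relations and eliminate $g^\pm$. The
result is
$$
(\mu_+(1-a_-)+\mu_-a_-)\,q^-\equiv0,\qquad (\mu_-(1-a_+)+\mu_+a_+)\,q^+\equiv0 .
$$
Both factors are at least $1/(2M)$. Thus $q^\pm$ and $g^\pm$ belong to $\JJ$, and by (b) so
do $h^\pm$ and $(V^n)^\pm$. Next, for $j<n$, the definition of $\sigma_{jn}$ and the $j$-th
equation of the system give at $y_n=\pm0$
$$
\mu(\omega_j+2\pa_jh)=\sigma_{jn},\qquad
\pa_n\omega_j+\pa_jq=-\sum_{k<n}\pa_k(\pa_kV^j-\pa_jV^k).
$$
The second identity is the counterpart of the boundary operator used in \cite{IY}. Again
the right-hand sides have no jump. Hence $\mu_+\omega_j^+\equiv\mu_-\omega_j^-$ and
$\pa_n(\omega_j^++\omega_j^-)\equiv0$. By (b) we get $\omega_j^\pm\equiv0$, then
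$\pa_n(V^j)^\pm\equiv0$, and finally $(V^j)^\pm\equiv0$. The claim is proved.

For (i), let $\FF$ consist of the smooth functions on $\{y_n\ge0\}$ each of whose
derivatives, including that of order zero, is $O(e^{-b'\cdot y'-cy_n})$ for some $c>0$. Let
$\JJ=\{0\}$. By (\ref{reg}) the components of $V^\pm$ are in $\FF$, and (b) is obvious. To
check (a), extend $w$ to an odd harmonic function in $\R^n$. The function
$\wt w=e^{b'\cdot y'}w$ is bounded and satisfies
$(\Delta-2b'\cdot\nabla_{y'}+|b'|^2)\wt w=0$, so its Fourier transform is supported in the
sphere of radius $|b'|$. For $\chi\in C_0^\infty(\R^{n-1})$, the function
$y_n\mapsto\int\wt w(y',y_n)\chi(y')\,dy'$ therefore has a compactly supported Fourier
transform. This transform is real analytic, because the function decays exponentially.
Hence it vanishes, and $w=0$. This proves (i).

For (ii), let $\Vert V\Vert_{B_1}=1$. Let $\FF$ consist of the smooth polyharmonic functions
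on $B_1\cap\{y_n\ge0\}$ which satisfy bounds of the form
\begin{equation}\label{poly}
|\pa^\nu w(y)|\le C_\nu(1-|y|)^{-C_\nu}\quad\mbox{for all }\nu .
\end{equation}
Let $\JJ$ consist of those which have a polyharmonic extension to $B_1$ with such bounds.
The components of $V^\pm$ are biharmonic and belong to $\FF$ by (\ref{reg}). Odd reflection
gives (a). For (b), we extend $w$ by $w(y',0)+\int_0^{y_n}\pa_nw(y',s)\,ds$, using the
extension of $\pa_nw$. This preserves (\ref{poly}), since $|(y',s)|\le|y|$. For large $m$,
the function $\Delta^mw$ is independent of $y_n$ and vanishes for $y_n\ge0$, so the extension
is polyharmonic. In each of the finitely many operations in the proof of the claim, the new
constants in (\ref{poly}) depend only on the old ones and on $n,M$. Thus the restriction of
$V$ to each half-ball has a real analytic extension $\wt V$ to $B_1$ which satisfies
(\ref{poly}) with uniform constants.

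By analyticity, $\wt V$ solves in $B_1$ the constant coefficient equation of its own side.
So either $\wt V$ is harmonic, or $\wt q$ and $\wt V+a\wt q\,y$ are harmonic, where $\wt q$ is
defined from $\wt V$ by (\ref{aq}). The homogeneous parts $w_l$ of a harmonic function $w$
satisfy
$$
\sup_{|y|=1}|w_l|\le C(1+l)^n\rho^{-l}\sup_{|y|=\rho}|w|,\qquad 0<\rho<1.
$$
We apply this with $\rho=1-\frac1{l+2}$ to the harmonic functions above and to their first
derivatives, and obtain (\ref{taylor}) for the homogeneous parts $V_l$ of the two one-sided
Taylor series of $V$. These series converge to $V$. The equations and the transmission
conditions are homogeneous, so each $V_l$ satisfies them. $\blacksquare$

\medskip
Our next goal is a three-ball inequality with almost equal exponents.

\begin{proposition}\label{three}
For each $\ep_1\in(0,1)$ there exist $r_1\in(0,r_*/4)$ and $\tau_1>1$, depending only on
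$n,\alpha,M,\ep_1$, such that for $0<r\le r_1$ and $\tau\ge\tau_1$
$$
\Vert v\Vert_{B_r}\le\max\bigl\{2^{(1+\ep_1)\tau}\Vert v\Vert_{B_{r/2}},\
2^{-(1-\ep_1)\tau}\Vert v\Vert_{B_{2r}}\bigr\}.
$$
\end{proposition}

We call a pair of a vector $b\ne0$ and a symmetric matrix $H$ {\it pseudoconvex} if
$$
Hb\cdot b+H\xi\cdot\xi>0\quad\mbox{whenever } \xi\cdot b=0,\ |\xi|=|b| .
$$
For $0<\delta'\le\delta\le\frac1{16}$ we set
$\KK=\{\frac12-3\delta\le|y|\le2-2\delta\}$ and
$$
\phi(y)=\frac{\varrho(y)^{-\delta}-1}{\delta}+\delta'|y_n|^{1+\alpha},\qquad
\varrho(y)=|(y',|y_n|-\delta)| .
$$
For $y_n>0$ the first term is radial about $\delta e_n$. Its Hessian has the eigenvalue
$(1+\delta)\varrho^{-\delta-2}$ in the direction of its gradient, and $-\varrho^{-\delta-2}$ in
the orthogonal directions. The second term has a nonnegative Hessian and changes the
gradient by $O(\delta')$. We can therefore fix $\delta'=\delta'(\delta)$ so that on $\KK$
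\begin{gather}
(\nabla\phi,\nabla^2\phi)\ \mbox{is pseudoconvex for } y_n\ne0,\qquad
\pa_n\phi(y',+0)=\delta\varrho^{-\delta-2}>0,\label{w1}\\
|\phi(y)+\log|y||\le C_*\delta,\label{w2}
\end{gather}
where $C_*$ is an absolute constant. We put $v_r(y)=v(ry)$ and
$$
\Phi(y)=\tau\phi(y)-(1+\tau|y_n|)^{\frac12},\qquad
m(y)=\Bigl(\int_{B(y,1/\tau)}(|v_r|^2+\tau^{-2}|\nabla v_r|^2)\Bigr)^{\frac12}.
$$

\begin{lemma}\label{max}
Let $r$ and $1/\tau$ be smaller than a constant depending only on $n,\alpha,M,\delta$. If the
maximum of $e^\Phi m$ over $\KK$ is positive, then it is attained only at points within the
distance $\delta$ from $\pa\KK$.
\end{lemma}

{\bf Proof of Proposition \ref{three}, assuming Lemma \ref{max}.}
Let $\tau\ge1/\delta$. By (\ref{cacc}) we have $m\le C\Vert v_r\Vert_{B_{1/2}}$ at the points
of $\KK$ within the distance $\delta$ from the inner sphere, and $m\le C\Vert v_r\Vert_{B_2}$
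on $\KK$. We cover $\{\frac12\le|y|\le1\}$ by $C\tau^n$ balls of radius $1/\tau$ centered in
this set. Lemma \ref{max} and (\ref{w2}) give
$$
\Vert v_r\Vert_{B_1}\le\Vert v_r\Vert_{B_{1/2}}
+C\tau^{\frac n2}e^{2\sqrt\tau+C_{**}\delta\tau}
\max\{2^\tau\Vert v_r\Vert_{B_{1/2}},\,2^{-\tau}\Vert v_r\Vert_{B_2}\}
$$
with an absolute constant $C_{**}$. It remains to choose $\delta$ with
$C_{**}\delta\le\frac12\ep_1\log2$, and then to take $\tau_1$ large. $\blacksquare$

\medskip
We turn to Lemma \ref{max}. Suppose that it fails. Then there are problems with the same
$n,\alpha,M$, solutions $v_k$ of them, numbers $r_k\to0$ and $\tau_k\to\infty$, and points
$y^k$ with $B(y^k,\delta)\subset\KK$ at which $e^{\Phi_k}m_k$ has a positive maximum. We pass
to subsequences without further mention. We may assume that $y^k\to y^\infty$, that the
tensors $\CC^0_k$ converge and, since the two sides play the same role, that
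$d_k:=y^k_n\ge0$. Let
$$
V_k(\xi)=c_kv_k\bigl(r_k(y^k+\xi/\tau_k)\bigr),\qquad
\Psi_k(\xi)=\Phi_k(y^k+\xi/\tau_k)-\Phi_k(y^k),
$$
where the constant $c_k$ is chosen to give the first relation in
\begin{equation}\label{blow}
\Vert V_k\Vert_{H^1(B_1)}=1,\qquad
\Vert V_k\Vert_{H^1(B(\xi,1))}\le e^{-\Psi_k(\xi)}\quad\mbox{for } |\xi|\le\delta\tau_k .
\end{equation}
The second relation expresses the maximality at $y^k$. The functions $\Psi_k$ are uniformly
Lipschitz on these balls, and the interface is the plane $\xi_n=-D_k$, where
$D_k=\tau_kd_k$. We obtain a contradiction in Section \ref{S3} if $D_k$ is bounded, and in
Section \ref{S4} if $D_k\to\infty$.

\section{Case $\sup_kD_k<\infty$}\label{S3}

Here $y^\infty_n=0$, and we may assume that $D_k$ converges. Let $b=(b',b_n)$ be the limit of
$\nabla\phi$ at $y^\infty$ from $\{y_n>0\}$. By (\ref{w1}), $b_n>0$. The function $\phi$ is even
in $y_n$ and of class $C^1$ on each closed side. Hence, locally uniformly,
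$$
\Psi_k(\xi-D_ke_n)\longrightarrow
b'\cdot\xi'+b_n|\xi_n|-(1+|\xi_n|)^{\frac12}+\mbox{const}.
$$
By (\ref{blow}), the functions $V_k(\cdot-D_ke_n)$ converge to some $V$, weakly in
$H^1_{loc}(\R^n)$ and strongly in $L^2_{loc}(\R^n)$, and
$$
\Vert V\Vert_{B(\xi,1)}\le Ce^{-b'\cdot\xi'-\frac12b_n|\xi_n|},\qquad\xi\in\R^n .
$$
By (\ref{flat}) and $r_k\to0$, the limit $V$ is a model solution. Proposition \ref{model} (i)
gives $V=0$. Then $\Vert V_k\Vert_{B_2}\to0$, and (\ref{cacc}) yields
$\Vert V_k\Vert_{H^1(B_1)}\to0$. This contradicts (\ref{blow}).

\section{Case $D_k\to\infty$}\label{S4}

In this case we apply a Carleman estimate in a ball which does not meet the interface. We set
$$
\beta_k=\tau_k^{-1}d_k^{\alpha-1}+D_k^{-\frac32},\qquad R_k=\theta D_k,
$$
where $\theta\in(0,\delta/8)$ will be fixed below. Since $d_k\le2$, for large $k$ we have
$2R_k+1\le\min\{D_k/2,\delta\tau_k\}$ and
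\begin{equation}\label{beta}
d_k^\alpha\le\beta_kD_k\le3,\qquad \tau_k^{-1}\le2\beta_k,\qquad
\beta_kR_k^2\ge\theta^2D_k^{\frac12}.
\end{equation}
In particular $\beta_k\to0$. In $B_{2R_k}$,
$$
\nabla^2\Psi_k(\xi)=\tau_k^{-1}\nabla^2\phi(y^k+\xi/\tau_k)
+\tfrac14(1+D_k+\xi_n)^{-\frac32}e_n\otimes e_n .
$$
Thus $|\nabla^2\Psi_k|\le C\beta_k$ and $|\nabla^3\Psi_k|\le C\beta_k/D_k$ there, with $C$
independent of $\theta$. We may assume that
$$
\nabla\Psi_k(0)\to b,\qquad \beta_k^{-1}\nabla^2\Psi_k(0)\to H,
$$
where $b$ is again the limit of $\nabla\phi$ at $y^\infty$ from $\{y_n>0\}$. If $y_n^\infty>0$,
then $H$ is a positive multiple of $\nabla^2\phi(y^\infty)$. If $y_n^\infty=0$, then
$\tau_k^{-1}=o(\beta_k)$, so that $H=c\,e_n\otimes e_n$ with
$c\ge\min\{\delta'\alpha(1+\alpha),\frac14\}$, and $b_n>0$. By (\ref{w1}), the pair $(b,H)$ is
pseudoconvex in both cases. We fix $\kappa>0$ so small that $(b,H-2\kappa I)$ is still
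pseudoconvex.

Now we return to coordinates in which the coefficients are Lipschitz. Let
$x^k=\Theta_k^{-1}(r_ky^k)$, and define $\zeta$ by $x=x^k+r_k\tau_k^{-1}T_{+,k}^{-1}\zeta$.
On the upper side of the interface,
$$
\xi=\Xi_k(\zeta):=\zeta-\frac{\tau_k}{r_k}\bigl(\gamma_k(x')-\gamma_k((x^k)')\bigr)T_{+,k}e_n .
$$
For $|\zeta|\le R_k$ we have $|x|\le Cr_k$ and $|x-x^k|\le Cr_kd_k$. Therefore, by
(\ref{beta}),
\begin{equation}\label{xi}
|\nabla\Xi_k-I|\le Cr_k^\alpha,\qquad
|\Xi_k(\zeta)-\nabla\Xi_k(0)\zeta|\le Cr_k^\alpha d_k^\alpha R_k
\le C\theta^{-1}r_k^\alpha\beta_kR_k^2 .
\end{equation}
In particular $B_1\subset\Xi_k(B_2)$ and $\Xi_k(B_{R_k})\subset B_{2R_k}$ for large $k$. Put
$b_k=\nabla(\Psi_k\circ\Xi_k)(0)$, so that $b_k\to b$. The Taylor formula for $\Psi_k$ and
(\ref{xi}) give, for fixed $\theta$ and $k\to\infty$,
\begin{equation}\label{tay}
\Bigl|\Psi_k(\Xi_k(\zeta))-b_k\cdot\zeta-\frac{\beta_k}2H\zeta\cdot\zeta\Bigr|
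\le(C\theta+o(1))\beta_kR_k^2,\qquad|\zeta|\le R_k .
\end{equation}
We introduce the weight
$$
\psi_k(\zeta)=b_k\cdot\zeta+\frac{\beta_k}2(H-2\kappa I)\zeta\cdot\zeta .
$$
By (\ref{beta}), $|\nabla\psi_k-b|\le C\theta+o(1)$ in $B_{R_k}$. Let $\eta$ be the constant of
Lemma \ref{A2} for the pair $(b,H-2\kappa I)$. We fix $\theta$ so small that, for large $k$, we
have $|\nabla\psi_k-b|\le\eta$ and the right-hand side of (\ref{tay}) is at most
$\kappa\beta_kR_k^2/8$. Then
\begin{equation}\label{gain}
\psi_k\le\Psi_k\circ\Xi_k-\frac\kappa8\beta_kR_k^2
\quad\mbox{in } B_{R_k}\setminus B_{R_k/2}.
\end{equation}

The function $W_k=V_k\circ\Xi_k$ is a multiple of the original solution, composed with an
affine map. In the case (\ref{cond}) it solves $\dv(\wt A_k\nabla W_k)=F_k$ in $B_{R_k}$, where
$|\wt A_k-I|\le Cr_k$ and $|\nabla\wt A_k|\le Cr_k/\tau_k$. In the case (\ref{lame}) it solves an
isotropic Lam\'e system with a right-hand side $F_k$, and the gradient of the shear modulus
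is bounded by $Cr_k/\tau_k$. In both cases $|F_k|\le C(r_k/\tau_k)(|W_k|+|\nabla W_k|)$. Since
$r_k/\tau_k\le2r_k\beta_k$, Lemma \ref{A2} applies for large $k$:
$$
\Vert e^{\psi_k}(|W_k|+|\nabla W_k|)\Vert_{B_{R_k/2}}
\le C\beta_k^{-1}\Vert e^{\psi_k}(|W_k|+|\nabla W_k|)\Vert_{B_{R_k}\setminus B_{R_k/2}} .
$$
The left-hand side is at least $c>0$ by the first relation in (\ref{blow}). Covering
$B_{2R_k}$ by unit balls, we see from the second relation that
$\Vert e^{\Psi_k}(|V_k|+|\nabla V_k|)\Vert_{B_{2R_k}}\le CR_k^{n/2}$. With (\ref{gain}),
(\ref{beta}) and $\beta_k^{-1}\le D_k^{3/2}$ we arrive at
$$
c\le CD_k^{\frac{n+3}2}\exp\Bigl(-\frac{\kappa\theta^2}8D_k^{\frac12}\Bigr),
$$
which is false for large $k$. This completes the proofs of Lemma \ref{max} and Proposition
\ref{three}. $\blacksquare$

\section{End of the proof}\label{S5}

Proposition \ref{three} still allows the doubling exponent to grow slowly as $r\to0$. We stop
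this growth at a radius which is only polynomially small in terms of the exponent. Let
$$
\EE_w(s)=s^{-\frac n2}\bigl(\Vert w\Vert_{B_s}+s\Vert\nabla w\Vert_{B_s}\bigr).
$$
By scaling, (\ref{taylor}) gives for a model solution $V\in H^1(B_t)$
\begin{equation}\label{taylor2}
\EE_{V_l}(s)\le C(1+l)^C(s/t)^l\EE_V(t)\quad\mbox{for all } s>0.
\end{equation}

\begin{proposition}\label{gap}
There exist $p_1,p_2\ge1$, depending only on $n,\alpha,M$, with the following property. If
$\tau\in\{\frac52,\frac72,\dots\}$, $L=\tau^{p_1}$ and $0<r\le\tau^{-p_2}$, then $rL\le r_*$ and
$$
\EE_v(r)\le\frac12\max_{1/L\le s\le L}s^{-\tau}\EE_v(sr).
$$
\end{proposition}

{\bf Proof.} Let $w=v_r$, so that $\EE_w(s)=\EE_v(sr)$. We may assume that the maximum equals
$1$. Below, $s$ ranges over $[1/L,L]$, and $\eta$ stands for various quantities of the form
$Cr^\alpha L^C$ with $C$ independent of $p_1,p_2,\tau$. Since $\tau\le L$, powers of $\tau$ can be
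absorbed into $\eta$. If $rL\le r_*$, then (\ref{flat}) gives
$$
\dv(\CC^0\nabla w)=\dv f+g\quad\mbox{in } B_L,\qquad
\Vert f\Vert_{B_s}+\Vert g\Vert_{B_s}\le\eta s^\tau .
$$
Let $1/L=s_0<s_1<\dots<s_J=L$ be the geometric progression with
$J=\lfloor2\tau\log L\rfloor$. Its ratio is at most $e^{2/\tau}$. Let $w_j\in H^1_0(B_L)$ solve the
same equation with $f,g$ multiplied by the characteristic function of
$B_{s_j}\setminus B_{s_{j-1}}$ if $j\ge1$, and of $B_{s_0}$ if $j=0$. The Lax--Milgram theorem
gives
$$
\EE_{w_j}(s)\le\eta s_j^\tau .
$$
For $j\ge1$ the function $w_j$ is a model solution in $B_{s_{j-1}}$. By (\ref{taylor2}) and
$s_j^\tau\le e^2s_{j-1}^\tau$, its homogeneous parts satisfy
\begin{equation}\label{parts}
\EE_{w_{j,l}}(s)\le\eta(1+l)^Cs^\tau(s/s_{j-1})^{l-\tau}.
\end{equation}
Set $\wt w_0=w_0$ and $\wt w_j=w_j-\sum_{l<\tau}w_{j,l}$ for $j\ge1$. We claim that
$\EE_{\wt w_j}(s)\le\eta s^\tau$. This is clear for $j=0$. If $j\ge1$ and
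$s\le e^{-1/\tau}s_{j-1}$, then $\wt w_j=\sum_{l>\tau}w_{j,l}$ in $B_s$, and we use (\ref{parts})
together with $\sum_{l>\tau}(1+l)^Ce^{-(l-\tau)/\tau}\le C'\tau^{C+1}$. If $s>e^{-1/\tau}s_{j-1}$,
then $s_j^\tau\le e^3s^\tau$, and $(s/s_{j-1})^{l-\tau}\le e$ for $0\le l<\tau$; we then estimate
$w_j$ and the finite sum separately. The claim follows.

Hence $\wt w=\sum_{j=0}^J\wt w_j$ satisfies $\EE_{\wt w}(s)\le\eta s^\tau$, and $V=w-\wt w$ is a
model solution in $B_L$. Suppose that this last $\eta$ is at most $\frac14$. Then
$\EE_V(s)\le2s^\tau$. We use (\ref{taylor2}) with $t=L$ for $l>\tau$ and with $t=1/L$ for $l<\tau$.
Since $|l-\tau|\ge\frac12$,
$$
\EE_w(1)\le\frac14+C\sum_{l\ge0}(1+l)^CL^{-|l-\tau|}\le\frac14+C\tau^CL^{-\frac12}.
$$
We choose $p_1$ so large that the last term is at most $\frac14$ for all $\tau>2$. Then we
choose $p_2$ so large that $\eta\le\frac14$ and $rL\le r_*$. $\blacksquare$

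\medskip
Now we prove (\ref{doub}) for $u\not\equiv0$. Define $\kappa\in(0,1)$ and $\ep_1\in(0,1)$ by
$$
1-\kappa(p_1+p_2)=\frac1{1+\ep/2},\qquad \frac{1+\ep_1}{1-\ep_1}=2^\kappa .
$$
Let $r_1,\tau_1$ be given by Proposition \ref{three}, and set $r_0=r_1/(2C_0)$ and
$$
\NN(r)=\log_2\bigl(\Vert v\Vert_{B_{2r}}/\Vert v\Vert_{B_r}\bigr).
$$
By (\ref{hyp}), $\NN(r)\le CN$ for $r_1/2\le r\le r_1$. Suppose that $r\le r_1$ and
$\Vert v\Vert_{B_r}>0$. If $(1-\ep_1)\tau>\max\{\NN(r),\tau_1\}$, then the second entry of the
maximum in Proposition \ref{three} is smaller than $\Vert v\Vert_{B_r}$. Hence
$\Vert v\Vert_{B_{r/2}}>0$ and $\NN(r/2)\le2^\kappa\max\{\NN(r),\tau_1\}$. By iteration and
(\ref{cacc}), there is $C_1\ge1$ such that
\begin{equation}\label{slow}
\NN(r)\le C_1Nr^{-\kappa},\qquad
\log_2\frac{\EE_v(2r)}{\EE_v(r)}\le C_1Nr^{-\kappa}
\qquad\mbox{for } 0<r\le r_1/2 .
\end{equation}

Let $\tau$ be the smallest number in $\{\frac52,\frac72,\dots\}$ such that
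$\tau\ge(2C_1N)^{1+\ep/2}$ and $\rho:=\tau^{-p_2}\le r_1/2$. Then $\tau\le CN^{1+\ep/2}$. With
$L=\tau^{p_1}$, the choice of $\kappa$ gives
\begin{equation}\label{start}
C_1Nr^{-\kappa}\le2C_1N\tau^{\kappa(p_1+p_2)}\le\tau\quad\mbox{for } r\ge\rho/(2L).
\end{equation}
Consider the positive continuous function $Z(r)=r^{-\tau}\EE_v(r)$. We call $t\le\rho/L$
{\it good} if $Z(t)=\max_{[t,\rho]}Z$. By (\ref{slow}) and (\ref{start}), $Z(2r)\le Z(r)$ for
$\rho/(2L)\le r\le\rho$. Hence the maximum of $Z$ over $[\rho/(2L),\rho]$ is attained at some
$t_1\le\rho/L$, and $t_1$ is good. If $t_k$ is good, then by Proposition \ref{gap} the maximum
of $Z$ over $[t_k/L,Lt_k]$ is at least $2Z(t_k)$. It is therefore attained at a point
$t_{k+1}\in[t_k/L,t_k)$, which is good again. Since $Z(t_k)\to\infty$, we have $t_k\to0$.

Given $r\le t_1$, we can thus find a good $t$ with $r/(2L)\le t\le r/2$. By (\ref{cacc}),
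$$
(2r)^{-\frac n2}\Vert v\Vert_{B_{2r}}\le\EE_v(2r)\le(4L)^\tau\EE_v(t)
\le C(4L)^\tau t^{-\frac n2}\Vert v\Vert_{B_r}.
$$
So $\NN(r)\le C\tau\log\tau$ for $r\le t_1$. For $t_1\le r\le r_1/2$ we have $\NN(r)\le\tau$ by
(\ref{slow}) and (\ref{start}). Altogether $\NN(r)\le CN^{1+\ep}$ for all $r\le r_1$. Since
$B_{r/C_0}\subset\Theta(B_r)$ and $\Theta(B_{2r})\subset B_{2C_0r}$, a bounded number of
applications of this inequality gives (\ref{doub}).

If $u$ vanishes to infinite order at $0$, then $u=0$ in $B_{r_0}$. Indeed, otherwise
(\ref{hyp}) holds for some $N$, and (\ref{doub}) bounds $\Vert u\Vert_{B_r}$ from below by a
power of $r$. It remains to verify the following fact, for which Condition \ref{C} is not
needed:
\begin{equation}\label{ucp}
\mbox{a solution which vanishes in some ball vanishes in } B_1 .
\end{equation}
Where there is no jump, Condition \ref{C} is trivial. There, by what we have proved and by
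scaling, a solution in $B(x,t)$ which vanishes near $x$ vanishes in $B(x,r_0t)$. So vanishing
propagates through each connected open set in which the coefficients are Lipschitz. A point
of $\Sigma$ has a connected neighborhood which $\Sigma$ cuts into two connected parts. If $u$
vanishes on an open subset of this neighborhood, then it vanishes in one of the parts. Then
$u$ solves, in the whole neighborhood, the equation with the Lipschitz coefficients of the
other part, and so $u=0$ there. This proves (\ref{ucp}) and completes the proof of Theorem
\ref{T1}. $\blacksquare$

\section{Proof of Theorem \ref{T2}}\label{S6}

The notation of this section is independent of the preceding ones, except for (\ref{normal}).
We choose $U$ so that both matrices $US(A^0_\pm)U^T$ are diagonal, and take
$s_\pm=1/(A^0_\pm)_{nn}$. The resulting piecewise linear change of variables preserves weak
solutions and piecewise smoothness. So we may assume that
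$$
A^0_\pm=\diag(a_\pm^2,b_\pm^2,\dots,1),\qquad a_\pm,b_\pm>0 .
$$
The tangential blocks are not proportional, so after a permutation of $x_1,\dots,x_{n-1}$ we
have $a_+/b_+>a_-/b_-$. Replacing $(x_1,x_2)$ by $(tx_1,x_2/t)$ multiplies both ratios by $t^2$.
Hence we may assume that
\begin{equation}\label{cross}
a_+>b_+,\qquad a_-<b_- .
\end{equation}
By dilation it suffices to construct $A$ and $u$ near $0$. We write $a,b,A^0$ for the
piecewise constant functions with these values, and $\varrho=|(x_1,x_2,x_n)|$.

{\bf Step 1. Two solutions with branch cuts.}
Let $0<\kappa<\frac12$ and $f(\zeta)=\exp(-\zeta^{-\kappa})$ for
$\zeta\in\mathbb{C}\setminus(-\infty,0]$. Then
$|f(\zeta)|=\exp(-|\zeta|^{-\kappa}\cos(\kappa\arg\zeta))$, so that
\begin{equation}\label{f}
\exp(-|\zeta|^{-\kappa})\le|f(\zeta)|\le\exp(-|\zeta|^{-\kappa}\cos\pi\kappa).
\end{equation}
For $k>0$ we define, outside the cut $(-\infty,0]$,
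$$
G_k(\zeta)=\begin{cases}f(\zeta),&\mbox{Re}\,\zeta>0,\\[2pt]
\frac{1+k}2f(\zeta)+\frac{1-k}2f(-\zeta),&\mbox{Re}\,\zeta<0.\end{cases}
$$
On the imaginary axis $f(-\zeta)=\overline{f(\zeta)}$. Hence $\mbox{Re}\,G_k$ is continuous across
this axis, and the limit of $\mbox{Im}\,G_k$ from the left is $k$ times its limit from the
right. For $\mbox{Re}\,\zeta<0$ we have $|\arg(-\zeta)|\le|\arg\zeta|$. Since
$|f'(\zeta)|=\kappa|\zeta|^{-1-\kappa}|f(\zeta)|$, this gives $|f(-\zeta)|\le|f(\zeta)|$ and
$|f'(-\zeta)|\le|f'(\zeta)|$. As $1+k>|1-k|$, we conclude that for $|\zeta|\le1$
\begin{equation}\label{G}
|G_k'(\zeta)|\ge c|f(\zeta)|,\qquad
|G_k^{(j)}(\zeta)|\le C_j|\zeta|^{-2j}|f(\zeta)|\quad(j\ge0).
\end{equation}
Now we set $z=ax_n+ix_1$, $w=-bx_n+ix_2$ and
\begin{align*}
u_1&=\mbox{Re}\,G_{a_+/a_-}(z),&\psi_1&=a\,\mbox{Im}\,G_{a_+/a_-}(z),\\
u_2&=\mbox{Re}\,G_{b_-/b_+}(w),&\psi_2&=-b\,\mbox{Im}\,G_{b_-/b_+}(w).
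\end{align*}
The functions $u_1,\psi_1$ are defined outside $\Gamma_1=\{x_1=0,\ x_n\le0\}$, and $u_2,\psi_2$
are defined outside $\Gamma_2=\{x_2=0,\ x_n\ge0\}$. All four are continuous across $\{x_n=0\}$.
The Cauchy--Riemann equations give
\begin{equation}\label{CR}
A^0\nabla u_j=(\pa_j\psi_j)e_n-(\pa_n\psi_j)e_j,\qquad j=1,2 .
\end{equation}

{\bf Step 2. Removal of the cuts.}
By (\ref{cross}) we can choose $t_1,t_2$ with
$$
\max\{a_-/b_-,\ b_+/a_+\}<t_1<t_2<1 .
$$
Then we fix $\kappa$ so small that
\begin{equation}\label{kappa}
t_2^{-\kappa}\cos\pi\kappa>1 .
\end{equation}
This is possible because the left-hand side equals $1+\kappa\log(1/t_2)+O(\kappa^2)$. Let $\chi$
be a smooth function with $\chi=0$ on $[0,t_1]$ and $\chi=1$ on $[t_2,\infty]$, and let
$\chi_1=\chi(|z|/|w|)$, $\chi_2=\chi(|w|/|z|)$. For $\varrho>0$ these functions are continuous,
smooth in each closed half-space and homogeneous of degree zero. We have
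$|z|\le(a_-/b_-)|w|$ on $\Gamma_1$ and $|w|\le(b_+/a_+)|z|$ on $\Gamma_2$. Therefore $\chi_j=0$
near $\Gamma_j\cap\{\varrho>0\}$, and we can define
$$
u=\chi_1u_1+\chi_2u_2,\qquad
J=\sum_{j=1}^2\bigl(\pa_j(\chi_j\psi_j)\,e_n-\pa_n(\chi_j\psi_j)\,e_j\bigr).
$$
On the support of $\chi_1$ the quantities $|z|$ and $\varrho$ are comparable, and on the support
of $\chi_2$ so are $|w|$ and $\varrho$. By (\ref{f}) and (\ref{G}), the functions $\chi_ju_j$ and
$\chi_j\psi_j$ and all their one-sided derivatives are $O(\exp(-c\varrho^{-\kappa}))$. Extended by
zero to $\{\varrho=0\}$, they are continuous, and smooth in each closed half-space. In
particular they are Lipschitz near $0$, and so
\begin{equation}\label{divJ}
\dv J=0
\end{equation}
in the sense of distributions, also across $\{x_n=0\}$. In the open cone $\{|w|<t_1|z|\}$ we
have $u=u_1$, and $\nabla u_1\ne0$ for small $\varrho$ by (\ref{G}). Thus $u$ does not vanish
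identically in any neighborhood of $0$.

{\bf Step 3. Correction of the conductivity.}
Let $Y=J-A^0\nabla u$. By (\ref{CR}), every term of $Y$ contains a derivative of $\chi_1$ or
$\chi_2$. Hence $Y$ vanishes outside the sets
$$
Z_1=\{0<t_1|w|\le|z|\le t_2|w|\},\qquad Z_2=\{0<t_1|z|\le|w|\le t_2|z|\}.
$$
Near $Z_1$ we have $\chi_2=1$. On $Z_1$, (\ref{f}) and (\ref{kappa}) give
$$
\frac{|f(z)|}{|f(w)|}\le\exp\bigl(-(t_2^{-\kappa}\cos\pi\kappa-1)|w|^{-\kappa}\bigr)
\le\exp(-c\varrho^{-\kappa}).
$$
By (\ref{G}), $|\nabla u_2|\ge c|f(w)|$. Each derivative of $u_2$ is bounded by $|f(w)|$ times a
power of $1/\varrho$, and each derivative of $\chi_1u_1$ and of $Y$ is bounded by $|f(z)|$ times a
power of $1/\varrho$. So for small $\varrho$ we have on $Z_1$
\begin{equation}\label{ratio}
\nabla u\ne0,\qquad
|\pa^\nu\nabla u|\le C_\nu\varrho^{-C_\nu}|\nabla u|,\qquad
|\pa^\nu Y|\le C_\nu\varrho^{-C_\nu}e^{-c\varrho^{-\kappa}}|\nabla u|
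\end{equation}
for all $\nu$. Exchanging the roles of $z$ and $w$, we get (\ref{ratio}) on $Z_2$ as well. We
define the symmetric matrix
$$
P=\frac{Y\otimes\nabla u+\nabla u\otimes Y}{|\nabla u|^2}
-\frac{Y\cdot\nabla u}{|\nabla u|^4}\,\nabla u\otimes\nabla u
\quad\mbox{on } Z_1\cup Z_2,
$$
and $P=0$ elsewhere. Then $P\nabla u=Y$. For $\varrho>0$ small, $P$ is smooth in each closed
half-space, because $\nabla u\ne0$ near $Z_1\cup Z_2$ and $Y=0$ outside this set. By
(\ref{ratio}), all derivatives of $P$ tend to zero faster than any power of $\varrho$. Thus $P$
is smooth in each closed half-space up to $\{\varrho=0\}$, and it vanishes there to infinite
order.

Let $A_\pm=A^0_\pm+P_\pm$, where $P_\pm$ is a smooth symmetric extension of $P$ from
$\{\pm x_n\ge0\}$. These matrices are positive definite near $0$, and $A\nabla u=J$. Now
(\ref{divJ}) completes the proof of Theorem \ref{T2}. $\blacksquare$

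\section{Proof of Corollary \ref{Cor}}\label{S7}

First, for any $K,s>0$ there exists $c>0$ such that every solution $w$ with $F=0$ satisfies
\begin{equation}\label{comp}
\Vert w\Vert_{B_1}\le K\Vert w\Vert_{B_{1/2}},\quad B(x,s)\subset B_1
\quad\Longrightarrow\quad\Vert w\Vert_{B(x,s)}\ge c\Vert w\Vert_{B_1}.
\end{equation}
Otherwise we take counterexamples with $\Vert w_k\Vert_{B_1}=1$. Along a subsequence the
functions $\gamma_k$ and the one-sided coefficients converge locally uniformly, and by the
Caccioppoli inequality $w_k$ converges weakly in $H^1_{loc}$ and strongly in $L^2_{loc}$. The
limit is a nonzero solution which vanishes in a ball, contrary to (\ref{ucp}).

Let $\Vert\Lambda(u)\Vert_{B_1}=1$. Let $\mathcal R$ be the space of constants in the case
(\ref{cond}), and of infinitesimal rigid motions in the case (\ref{lame}). For any
$h\in\mathcal R$, the function $w=u-h$ is a solution. The Caccioppoli inequality gives
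$\Vert w\Vert_{B_{1/2}}\ge c/N$, and the Poincar\'e or Korn inequality gives
$\Vert w\Vert_{B_1}\le C(1+\Vert w\Vert_{B_{1/2}})$. Thus (\ref{comp}) applies with $K$
independent of $h$. We claim that
\begin{equation}\label{alld}
\Vert w\Vert_{B(x,2r)}\le C\Vert w\Vert_{B(x,r)}\quad\mbox{for } x\in B_{5/8},\ 0<r\le c .
\end{equation}

After a rigid motion and a dilation, each small ball which is centered on $\Sigma\cap B_{3/4}$,
or which does not meet $\Sigma$, carries a problem of the type covered by Theorem \ref{T1}, with
a uniform constant in place of $M$. We use this theorem with $\ep=1$. Together with
(\ref{comp}) it gives the inequality in (\ref{alld}) for centers on $\Sigma\cap B_{3/4}$, and for
centers in $B_{5/8}$ whose distance $d$ from $\Sigma$ exceeds a fixed small constant. For
smaller $d>0$, let $\overline x\in\Sigma$ be a point nearest to $x$. If $r\ge r_0d$, then we
rescale $B(\overline x,4(d+r))$ to $B_1$. The doubling inequality at $\overline x$ allows us to
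use (\ref{comp}), and we get
$$
\Vert w\Vert_{B(x,2r+d)}\le\Vert w\Vert_{B(\overline x,4(d+r))}\le C\Vert w\Vert_{B(x,r)} .
$$
This proves (\ref{alld}) for $r\ge r_0d$. For $r=r_0d$ it is also the hypothesis (\ref{hyp}) in
the ball $B(x,d)$, so Theorem \ref{T1} gives (\ref{alld}) for $r\le r_0d$.

We conclude as in \cite{GL}. Let $Q$ be a small cube with center $x\in B_{5/8}$ and side $2r$,
and let $m=\frac{2n}{n+1}\in(1,2)$. The Caccioppoli inequality, (\ref{alld}), and the
Sobolev--Poincar\'e and Korn inequalities yield
\begin{equation}\label{RH}
r^{-\frac n2}\Vert\Lambda(u)\Vert_Q
\le Cr^{-1-\frac n2}\inf_{h\in\mathcal R}\Vert u-h\Vert_{B(x,r)}
\le Cr^{-\frac nm}\Vert\Lambda(u)\Vert_{L^m(Q)} .
\end{equation}
So $\Lambda(u)^m$ satisfies a reverse H\"older inequality on all such cubes. We cover
$B_{1/2}$ by cubes $Q_i$ of a fixed small size. By the theorem of Coifman and Fefferman
\cite{CF}, a weight with a reverse H\"older inequality belongs to a Muckenhoupt class, with
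controlled constants. Hence, with some $p'\ge1$,
$$
\int_{E\cap Q_i}\Lambda(u)^mdx\ge c|E\cap Q_i|^{p'}\int_{Q_i}\Lambda(u)^mdx .
$$
The last integral is bounded from below by (\ref{comp}) and the second inequality in
(\ref{RH}). We choose $i$ with $|E\cap Q_i|\ge c|E|$ and apply the H\"older inequality.
$\blacksquare$

\section{Appendix}\label{App}

Here we prove the Carleman estimates used in Section \ref{S4}. The arguments are classical,
but we need the dependence of the constants on the parameter $\beta$. Let $(b,H)$ be a
pseudoconvex pair, $R\ge4$ and $0<\beta\le\eta\le1$. Let $\psi$ be a quadratic polynomial and $A$
a symmetric Lipschitz matrix such that
\begin{equation}\label{Ahyp}
\nabla^2\psi=\beta H,\quad|\nabla\psi-b|\le\eta,\quad
|A-I|\le\eta,\quad|\nabla A|\le\eta\beta\qquad\mbox{in } B_R .
\end{equation}
We write $\Vert\cdot\Vert=\Vert\cdot\Vert_{B_R}$. The constants $\eta$ and $C$ below depend only
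on $b,H,n,M$.

\begin{lemma}\label{A1}
Let $\eta$ be sufficiently small.

{\rm (i)} For all $z\in H^2_0(B_R)$,
$$
\beta^{\frac12}\Vert e^\psi(|z|+|\nabla z|)\Vert\le C\Vert e^\psi\dv(A\nabla z)\Vert .
$$

{\rm (ii)} If $z\in H^1$ and $f,g\in L^2$ have compact supports in $B_{R-1}$ and
$\Delta z=\dv f+g$, then
$$
\beta^{\frac12}\Vert e^\psi(|z|+|\nabla z|)\Vert\le C\Vert e^\psi(|f|+|g|)\Vert .
$$
\end{lemma}

{\bf Proof.} (i) We may take $z\in C_0^\infty(B_R)$. Put $w=e^\psi z$, $X=A\nabla\psi$,
$p=X\cdot\nabla\psi$ and
$$
L_1w=\dv(A\nabla w)+pw,\qquad L_2w=-2X\cdot\nabla w-\beta(\tr H)w .
$$
By (\ref{Ahyp}) we have $X=b+O(\eta)$, $\nabla X=\beta H+O(\eta\beta)$, $p=|b|^2+O(\eta)$ and
$\nabla p=2\beta Hb+O(\eta\beta)$. In particular
\begin{equation}\label{conj}
e^\psi\dv(A\nabla z)=L_1w+L_2w+O(\eta\beta)w .
\end{equation}
Integration by parts gives
\begin{align*}
(L_1w,L_2w)={}&\int\Bigl(2\sum_{i,j,k}A_{ij}\pa_iw\,\pa_jX_k\,\pa_kw
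-((X\cdot\nabla)A)\nabla w\cdot\nabla w+(X\cdot\nabla p)w^2\Bigr)\\
&+\int(\beta\tr H-\dv X)(A\nabla w\cdot\nabla w-pw^2)\\
={}&2\beta\int\bigl(H\nabla w\cdot\nabla w+(Hb\cdot b)w^2\bigr)
+O(\eta\beta)\Vert w\Vert^2_{H^1}.
\end{align*}
By pseudoconvexity there is $t\in\R$ such that $t|b|^2<Hb\cdot b$ and $H+tI$ is positive definite
on $b^\perp$. Then $H+tI+Kb\otimes b$ is positive definite for large $K$, and
$$
c\Vert w\Vert_{H^1}^2\le\int\bigl(H\nabla w\cdot\nabla w+(Hb\cdot b)w^2\bigr)
+t\int(|\nabla w|^2-|b|^2w^2)+K\Vert b\cdot\nabla w\Vert^2 .
$$
The second integral equals $-(L_1w,w)+O(\eta)\Vert w\Vert_{H^1}^2$, and
$\Vert b\cdot\nabla w\Vert\le\Vert L_2w\Vert+C\eta\Vert w\Vert_{H^1}$. For small $\eta$, and hence
small $\beta$, it follows that
$$
\frac c2\Vert w\Vert_{H^1}^2
\le\frac1{2\beta}(L_1w,L_2w)+C(\Vert L_1w\Vert^2+\Vert L_2w\Vert^2)
\le\frac1{4\beta}\Vert L_1w+L_2w\Vert^2 .
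$$
We absorb the last term of (\ref{conj}) and obtain (i).

(ii) We use an elliptic reduction as in \cite{KLW}. Let $k=2(|b|+1)$, and let $w\in H^1_0(B_R)$
solve $\Delta w-k^2w=\dv f$. Testing with $e^{2\psi}w$, we get
$\Vert e^\psi(|w|+|\nabla w|)\Vert\le C\Vert e^\psi f\Vert$. Let $\chi\in C_0^\infty(B_R)$ be equal
to $1$ on $B_{R-1}$, with $\Vert\chi\Vert_{C^2}\le C$. Then
$$
\Delta(z-\chi w)=g-k^2\chi w-2\nabla\chi\cdot\nabla w-w\Delta\chi .
$$
Thus $z-\chi w\in H^2_0(B_R)$, and (i) with $A=I$ yields (ii). $\blacksquare$

\begin{lemma}\label{A2}
Let $\eta$ be sufficiently small. Let $W\in H^1(B_R)$ solve either $\dv(A\nabla W)=F$, or
$\dv\sigma(W)=F$ with moduli which are bounded by $M$ and satisfy (\ref{ell}) and
$|\nabla\mu|\le\eta\beta$. If $|F|\le\eta\beta(|W|+|\nabla W|)$, then
$$
\Vert e^\psi(|W|+|\nabla W|)\Vert_{B_{R/2}}
\le C\beta^{-1}\Vert e^\psi(|W|+|\nabla W|)\Vert_{B_R\setminus B_{R/2}} .
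$$
\end{lemma}

{\bf Proof.} Denote the norms on the left and on the right by $I_1$ and $I_2$. Let
$\chi\in C_0^\infty(B_{3R/4})$ be equal to $1$ on $B_{R/2}$, with $\Vert\chi\Vert_{C^2}\le C$. In the
scalar case $W\in H^2_{loc}$, and Lemma \ref{A1} (i) for $\chi W$ gives
$\beta^{1/2}I_1\le C(\eta\beta I_1+I_2)$, which is enough.

For the Lam\'e system we use the reduced system of \cite{LNUW,KLW}. Define $a$ and $q$ by
(\ref{aq}) with $W$ in place of $V$, and let
$G=\dv(\sigma(W)/\mu)=F/\mu+\sigma(W)\nabla(1/\mu)$. Then
$$
\Delta W+\nabla(2aq)=G,\qquad\Delta q=\dv G,\qquad|G|\le C\eta\beta(|W|+|\nabla W|).
$$
In particular $q\in H^1_{loc}$, and
\begin{align*}
\Delta(\chi q)&=\dv(\chi G+2q\nabla\chi)-G\cdot\nabla\chi-q\Delta\chi,\\
\Delta(\chi W)&=-\nabla(2a\chi q)+2aq\nabla\chi+\chi G+2(\nabla\chi\cdot\nabla)W+W\Delta\chi .
\end{align*}
Since $|q|\le C|\nabla W|$, Lemma \ref{A1} (ii) yields
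$$
\beta^{\frac12}\Vert e^\psi\chi q\Vert\le C(\eta\beta I_1+I_2),\qquad
\beta^{\frac12}I_1\le C(\Vert e^\psi\chi q\Vert+\eta\beta I_1+I_2).
$$
Hence $\beta I_1\le C\eta\beta I_1+CI_2$, and it remains to take $\eta$ small. $\blacksquare$

\end{document}
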